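\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{snevily}{Snevily's Conjecture}
\newtheorem*{sunthm}{Sun's Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{An additive theorem for all abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\ldots,A_m$ be $n$-element subsets of an abelian group $G$, where $m\ge3$. Z.-W. Sun proved that they can be numbered so that the sums $a_{1j}+\cdots+a_{mj}$ $(1\le j\le n)$ are distinct, provided that $m$ is odd and the torsion subgroup of $G$ is cyclic. We determine, for every $n$, what happens when either hypothesis is dropped. For odd $m$ and arbitrary $G$, the exceptions are, up to translation, the tuples with total sum zero in an elementary abelian $2$-group $H$ with $n\in\{2,|H|-2\}$. For even $m$ and cyclic torsion subgroup, they are the tuples of cosets of a subgroup of even order. The main tool is an extension of a theorem of M. Hall to arbitrary subsets and forbidden sums.
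\end{abstract}
\subjclass[2020]{Primary 11B75; Secondary 05B15, 05E16, 15A15, 20K01}
\maketitle

\section{Introduction}

Let $A_1,\ldots,A_m$ be subsets of an additive abelian group $G$, all of the same finite cardinality $n\ge1$. By a \emph{transversal} of $(A_1,\ldots,A_m)$ we mean a choice of numberings $A_i=\{a_{i1},\ldots,a_{in}\}$ for which the $n$ sums $a_{1j}+\cdots+a_{mj}$ are pairwise distinct. Interest in this notion comes from a conjecture of Snevily \cite{Sn}, published in 1999.

\begin{snevily}
Let $A$ and $B$ be $n$-subsets of a finite abelian group $G$.

{\rm (i)} If $|G|$ is odd, then $(A,B)$ has a transversal.

{\rm (ii)} If $G$ is cyclic of even order, then $(A,B)$ has a transversal unless $A$ and $B$ are cosets of the same subgroup of even order.
\end{snevily}

Part (i) was proved by Alon \cite{A} for groups of prime order, by Dasgupta, K\'arolyi, Serra and Szegedy \cite{DKSS} for cyclic groups, and by Arsovski \cite{Ar} in general. A variant with repeated elements, for $n$ below the least prime divisor of $|G|$, was recently settled by Hao and Ning \cite{HN}. For more than two sets, Sun \cite[Theorem 1.1]{Su} obtained a result which allows elements of even order (see \cite{FSX} for another proof).

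\begin{sunthm}
If $m$ is odd and the torsion subgroup of $G$ is cyclic, then every $m$-tuple of $n$-subsets of $G$ has a transversal.
\end{sunthm}

Examples 1.1 and 1.2 of \cite{Su} show that neither hypothesis can simply be omitted. M\"uyesser and Pokrovskiy \cite[Theorem 1.4]{MP} used probabilistic methods to find all pairs of $n$-subsets of an abelian group without a transversal, provided that $n\ge n_0$ for a sufficiently large constant $n_0$. In that range their theorem can be iterated to treat more than two sets, but it gives no information when $n<n_0$. Here we remove each of Sun's two hypotheses in turn, with no restriction on $n$.

\begin{definition}
An $m$-tuple of $n$-subsets of $G$ is \emph{exceptional} if there is a finite elementary abelian $2$-subgroup $H$ of $G$ with $n\in\{2,|H|-2\}$ such that, after each set is suitably translated, all the sets lie in $H$ and their $mn$ elements add up to $0$.
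\end{definition}

\begin{example}\label{ex}
An exceptional tuple has no transversal. Indeed, the sums of a transversal would form an $n$-subset $S$ of $H$ with sum $0$. Two distinct elements of $H$ never add up to $0$, so $n\ne2$. If $n=|H|-2$, then the elements of $H$ add up to $0$, and $H\sm S$ gives the same contradiction. For $|H|=4$ this is \cite[Example 1.2]{Su}; for $m=2$ it goes back to Akbari and Alipour (see \cite[Section 1.1.1]{MP}).
\end{example}

Our main theorem says that for odd $m$ there is no other obstruction.

\begin{theorem}\label{odd}
Let $G$ be any abelian group, let $m\ge3$ be odd, and let $A_1,\ldots,A_m$ be $n$-subsets of $G$. Then $(A_1,\ldots,A_m)$ has a transversal if and only if it is not exceptional.
\end{theorem}

\begin{corollary}\label{cor}
Let $m\ge3$ be odd. Every $m$-tuple of $n$-subsets of an abelian group $G$ has a transversal if $n+2$ is not a power of $2$, or if $G$ has at most one element of order $2$.
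\end{corollary}
\begin{proof}
For an exceptional tuple, $n+2$ is a power of $2$. If also $|H|\le2$, then all the translated sets equal $H=\{0,g\}$, and their elements add up to $mg\ne0$, a contradiction.
\end{proof}

\begin{remark}
By Corollary \ref{cor} and \cite[Example 1.2]{Su}, the conclusion of Sun's Theorem holds in $G$ exactly when $G$ has at most one element of order $2$. Also, in the Cayley addition cube of any finite abelian group, every $n\times n\times n$ subcube with $n\notin\{2,6,14,30,\ldots\}$ has a Latin transversal.
\end{remark}

Our second theorem is the analogue of part (ii) of Snevily's Conjecture for every even $m\ge4$. It extends the case $m\ge4$ of \cite[Corollary 1.2]{Su}, where the elements of one set are required to have odd order.

\begin{theorem}\label{even}
Let $G$ be an abelian group with cyclic torsion subgroup, let $m\ge4$ be even, and let $A_1,\ldots,A_m$ be $n$-subsets of $G$. Then $(A_1,\ldots,A_m)$ has no transversal if and only if $n$ is even and all the $A_i$ are cosets of a subgroup of order $n$.
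\end{theorem}

M. Hall \cite{H} showed that, given elements $d_1,\ldots,d_r$ of an abelian group of order $r$, the group has a numbering $x_1,\ldots,x_r$ with all $x_i+d_i$ distinct if and only if $d_1+\cdots+d_r=0$. Theorems \ref{odd} and \ref{even} both rest on the following extension, in which the strict inequality is needed by Hall's theorem itself.

\begin{theorem}\label{hall}
Let $X$ and $F$ be finite subsets of an abelian group $G$, and let $d_1,\ldots,d_r\in G$, with repetitions allowed. If $|X|>r+|F|$, then there are distinct $x_1,\ldots,x_r\in X$ such that the sums $x_i+d_i$ are distinct and lie outside $F$.
\end{theorem}

We do not settle the case of even $m$ in arbitrary abelian groups, nor part (ii) of Snevily's Conjecture. Towards the latter we prove a sufficient condition, stated in the multiplicative group $\CC^*$. Here $e_u(A)$ is the $u$th elementary symmetric function of the elements of $A$.

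\begin{theorem}\label{two}
Let $A$ and $B$ be $n$-subsets of $\CC^*$. If $e_{\lfloor n/2\rfloor}(A)\ne0$, then $A$ and $B$ can be numbered so that $a_1b_1,\ldots,a_nb_n$ are distinct.
\end{theorem}

\begin{corollary}
If $A\se\Z/N\Z$ consists of $n<N$ consecutive residues, then $(A,B)$ has a transversal for every $n$-subset $B$ of $\Z/N\Z$.
\end{corollary}
\begin{proof}
For a primitive $N$th root of unity $q$ and $0\le u\le n$, the $q$-binomial theorem gives
$$e_u(1,q,\ldots,q^{n-1})=q^{\binom u2}\prod_{i=1}^u\frac{1-q^{n+1-i}}{1-q^i}\ne0.$$
Now apply Theorem \ref{two}.
\end{proof}

Below, an \emph{involution} is an element of order $2$, $\langle X\rangle$ is the subgroup generated by $X$, and $\ve(\sigma)$ is the sign of a permutation $\sigma$. Two finite sets $X,X'$ of equal size are \emph{adjacent} if $|X\sm X'|=1$.

We prove Theorem \ref{hall} in Section 2. Section 3 contains the proof of Theorem \ref{odd}, where the only substantial result we quote is Arsovski's theorem, that is, part (i) of Snevily's Conjecture. Theorems \ref{even} and \ref{two} are proved in Section 4.

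\section{Proof of Theorem \ref{hall}}

\begin{definition}
Let $D=(d_1,\ldots,d_r)$ be a sequence in $G$. A \emph{placement} of $D$ in $X\se G$ is a list of distinct $x_1,\ldots,x_r\in X$ whose sums $y_i=x_i+d_i$ are distinct. It \emph{avoids} $F$ if no $y_i$ belongs to $F$.
\end{definition}

Given a placement and $t\in G$, let $\Gamma_t$ be the digraph on $G$ with the arcs
$$t-y_i\longrightarrow x_i\qquad(1\le i\le r).$$
The two ends of the $i$th arc add up to $t-d_i$, the heads are distinct, and the tails are distinct. Conversely, any $r$ arcs with these three properties come from a placement of $D$. The arcs of $\Gamma_t$ form vertex-disjoint directed paths and cycles; by a path we always mean a maximal one. Reversing a path preserves the three properties. Thus, if $v$ is a tail but not a head, then $v$ starts a path, ending at $w$ say, and reversing this path gives a new placement in which
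\begin{equation}\label{rev}
\text{$v$ replaces $w$ among the $x_i$, and $t-w$ replaces $t-v$ among the $y_i$.}
\end{equation}

The proof of our first lemma is Hall's exchange argument \cite{H}, which does not need $X$ to be the whole group.

\begin{lemma}\label{insert}
If $|X|>r$, then $D$ has a placement in $X$.
\end{lemma}
\begin{proof}
The case $r=0$ is trivial. By induction, place $d_1,\ldots,d_{r-1}$ in $X$. Take two unused elements $v,v'\in X$ and put $t=v+v'+d_r$. If $v$ is a tail in $\Gamma_t$, reverse the path starting at $v$. Now $v$ is not a tail, $v'$ is not a head, and all heads lie in $X$. Add the arc $v\to v'$.
\end{proof}

Next we combine \eqref{rev} with Dyson's $e$-transform (see \cite[Chapter 2]{N}), applied to $X$ and $t-(G\sm F)$.

\begin{lemma}\label{dyson}
Let $X$ and $F$ be finite subsets of $G$.

{\rm (i)} Let $t\in G$. If $D$ has a placement in $X\sm(t-F)$ avoiding $F\sm(t-X)$, then it has a placement in $X$ avoiding $F$.

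{\rm (ii)} If $|X|\ge|F|$, then there is $X^*\se X$ with $|X^*|=|X|-|F|$ such that every sequence with a placement in $X^*$ has a placement in $X$ avoiding $F$.
\end{lemma}
\begin{proof}
(i) Suppose that a sum $y$ of the given placement lies in $F$. Then $y\in t-X$, so the tail $v=t-y$ of $\Gamma_t$ belongs to $X\cap(t-F)$ and is therefore not a head. Reverse the paths starting at all such $v$. The new heads lie in $X$, and the sums in $F$ disappear. Each new sum is $t-w$ for an old head $w\notin t-F$, so it lies outside $F$.

(ii) If $F\ne\emptyset$, choose $t\in X+F$. The operation in (i) then removes the same positive number of elements from $X$ and from $F$. Repeat until $F$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
The set $X^*$ of Lemma \ref{dyson}(ii) has more than $r$ elements, so Lemma \ref{insert} applies to it.
\end{proof}

We shall need two supplements.

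\begin{lemma}\label{supp}
{\rm (i)} Let $|X|=r+|F|$. If $|F|=1$, or if $F=\{f,f'\}$ and $X+f-f'\ne X$, then $D$ has a placement in $X$ avoiding $F$.

{\rm (ii)} If $r\ge1$ and $|X|>r+|F|$, then $D$ has two placements in $X$ avoiding $F$ whose sets of unused elements are adjacent.
\end{lemma}
\begin{proof}
(i) Let $F=\{f\}$. Take a placement in $X$, with unused element $v$. If $f$ is one of its sums, apply \eqref{rev} with $t=v+f$. In the second case choose $x\in X$ with $x+f-f'\notin X$. Lemma \ref{dyson}(i) with $t=x+f$ reduces the problem to $X\sm\{x\}$ and $\{f'\}$.

(ii) Take a placement in $X$ avoiding $F$. For each unused $v\in X$ and each sum $y$, apply \eqref{rev} with $t=v+y$. This releases a used element $w$ and creates a sum $z=t-w$. The pair $(w,z)$ determines $t$ and the path, hence also $(v,y)$. There are $(|X|-r)r>|F|r$ pairs $(v,y)$, so $z\notin F$ for one of them.
\end{proof}

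\section{Proof of Theorem \ref{odd}}

If a set $X$ of even size lies in a coset of an elementary abelian $2$-group, put $\delta(X)=\sum_{x\in X}(x-x_0)$, where $x_0$ is any element of that coset. This does not depend on $x_0$.

\begin{lemma}\label{exc}
{\rm (i)} For $n\le2$, every tuple of $n$-sets without a transversal is exceptional.

{\rm (ii)} For an exceptional triple $(A,B,C)$ of $n$-sets, the group $H$ generated by the differences within the three sets has order $n+2$; thus $n\equiv2\pmod4$. If $n\ge6$, then $H=\langle A-A\rangle$. Moreover $\delta(A),\delta(B),\delta(C)$ are distinct involutions with sum $0$.

{\rm (iii)} If $C$ and $C'$ are adjacent, then $(A,B,C)$ and $(A,B,C')$ are not both exceptional.
\end{lemma}
\begin{proof}
(i) We may assume that $n=2$ and $A_i=\{0,x_i\}$. If there is no transversal, then $\pm x_1\pm\cdots\pm x_m=0$ for all choices of signs. So $2x_i=0$ for each $i$, and $\sum x_i=0$.

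(ii) If $n=2$, the three differences are involutions with sum $0$, so they generate a group of order $4$. If $n\ge6$, each set fills more than half of a coset of the group in the definition, and so its differences generate that group. In both cases each set $X$ of the triple is a translate of some $H\sm\{u,v\}$, whence $\delta(X)=u+v\ne0$ and $X+\delta(X)=X$. Three involutions with sum $0$ are distinct.

(iii) Otherwise $C$ and $C'$ are both invariant under translation by $\delta(A)+\delta(B)\ne0$. Then so is the singleton $C\sm C'$, which is absurd.
\end{proof}

We record two elementary facts about cosets.
\begin{itemize}
\item[(F1)] If $X$ and $Y$ each lie in a coset of a finite subgroup $H$, then every element of $X+Y+H$ has at least $|X|+|Y|-|H|$ representations $x+y$ with $x\in X$ and $y\in Y$.
\item[(F2)] Let $|Z|\ge s\ge6$. If every $s$-subset of $Z$ lies in a coset of a subgroup of order $s+2$, then so does $Z$. Indeed, $s-1$ fixed elements of $Z$ determine the coset, since $s-1>(s+2)/2$.
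\end{itemize}

The heart of the matter is the case $m=3$.

\begin{theorem}\label{three}
Every triple of $n$-subsets of an abelian group either has a transversal or is exceptional.
\end{theorem}

Until the end of the proof of Theorem \ref{three}, let $(A,B,C)$ be a counterexample with $n$ as small as possible. Then $n\ge3$. We are free to permute the three sets and to translate each of them, so we may assume that $G$ is generated by the differences within the sets. By two applications of Arsovski's theorem, $G$ is not a finite group of odd order. Being finitely generated, it has a subgroup of index $2$.

Let $K$ be any such subgroup. Call the elements of $K$ \emph{even} and the other elements \emph{odd}. Write $A_0=A\cap K$ and $A_1=A\sm K$, and similarly for $B$ and $C$. Translating a set by an odd element interchanges its two parts.

A \emph{cell} is a triple $(a,b,c)\in A\times B\times C$, and its \emph{sum} is $a+b+c$. A family of cells is \emph{Latin} if no two of them agree in a coordinate or have the same sum. Its \emph{rest} is the triple of sets of unused elements. The minimality of $n$ gives the following principle.
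\begin{itemize}
\item[(P)] If the sums of a nonempty Latin family lie in one coset of $K$, and its rest $(P,Q,R)$ has $P+Q+R$ in the other coset, then the rest is exceptional.
\end{itemize}

\begin{lemma}\label{generic}
Normalize so that $\alpha=|A_1|$, $\beta=|B_1|$ and $\gamma=|C_1|$ satisfy $n/2\ge\alpha\ge\beta\ge\gamma$. Then $\alpha=\beta=\gamma\ge1$ or $\alpha=\beta=n/2>\gamma$.
\end{lemma}
\begin{proof}
We have $\alpha\ge1$ because the differences generate $G$. Suppose that the assertion fails, so that $\alpha>\gamma$ and $\alpha+\beta<n$. Pair $C_1$ with $\gamma$ elements of $B_1$, and place the sums of these pairs in $A_1$ by Lemma \ref{insert}. We get a Latin family of $\gamma$ cells, with a set $F$ of odd sums.

Pair the remaining elements of $A_1$ with distinct elements of $B_0$, and the remaining elements of $B_1$ with distinct elements of $A_0$. The sums of these pairs form a sequence of $r=\alpha+\beta-2\gamma\ge1$ odd elements, and $|C_0|=n-\gamma>r+|F|$. By Lemma \ref{supp}(ii) we obtain two Latin families with odd sums, whose rests $(P,Q,R)$ and $(P,Q,R')$ consist of even elements and have $R,R'$ adjacent. This contradicts (P) and Lemma \ref{exc}(iii).
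\end{proof}

\begin{lemma}\label{equal}
The case $\alpha=\beta=\gamma$ does not occur.
\end{lemma}
\begin{proof}
Suppose it does. If both $(A_0,B_0,C_0)$ and $(A_1,B_1,C_1)$ had transversals, then so would $(A,B,C)$. Hence one of them is exceptional. Dropping the normalization of Lemma \ref{generic}, we translate so that it is the first, with $A_0,B_0,C_0\se H\se K$ of size $s=|H|-2$. Put $k=n-s\ge1$. By Lemma \ref{insert}, each of the two triples has a Latin family omitting just one element of each set, and the omitted elements of any two sets can be prescribed.

\smallskip
\emph{Step 1: $k\le s+2$.} Let $k\ge s+1$. Take a Latin family of $s-1$ cells in $(A_0,B_0,C_0)$, omitting $a,b,c$. As $k>s$, we can extend it first by a cell $(a,b_1,c_1)$ and then by a cell $(a_2,b,c_2)$, with $b_1,c_1,a_2,c_2$ odd. The resulting set $S$ of sums consists of $s+1$ even elements, at most two of them outside $H$.

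Put $P=A_1\sm\{a_2\}$ and $Q=B_1\sm\{b_1\}$. Call $(p,q)\in P\times Q$ \emph{free} if $p+q+c\notin S$. By (P), adding the cell $(p,q,c)$ for a free pair leaves an exceptional rest of size $k-2$. By Lemma \ref{exc}, no two free pairs share a coordinate, and there are no free pairs when $k$ is odd. But each $q\in Q$ belongs to at least $k-s-2$ free pairs, and $s$ is even. So $k\le s+2$.

\smallskip
\emph{Step 2: $k=s+2$, and $A_1+B_1$, $A_1+C_1$, $B_1+C_1$ lie in $H$.} By symmetry, one of the three inclusions suffices.

First let $s=2$, so that $k\le4$. Take a Latin family of $k-1$ cells in $(A_1,B_1,C_1)$, omitting $p,q,r$, with $p$ and $q$ arbitrary. Fix a labelling $C_0=\{c,c'\}$. For each of the four labellings $A_0=\{a,a'\}$, $B_0=\{b,b'\}$, try to add the cells
$$(a,b,r),\qquad(p,q,c),\qquad(a',b',c').$$
Both $a+b$ and $a'+b'$ run through $H$. The first cell has an odd sum, which repeats an earlier sum for at most $k-1$ labellings. The other two have even sums, which coincide for at most one labelling, and for none if $p+q\notin H$. Since all four labellings fail, $k=4$ and $p+q\in H$.

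Now let $s\ge6$. Suppose that $k\le s$. Take $k-1$ cells as above, and add three cells containing $p$, $q$, $r$ respectively, with their other entries even. Each time, the two available subsets of $H$ have at least $s-1$ elements. By (F1) we may choose the new sum freely in a coset of $H$, while at most $k+1<|H|$ sums are already taken. We get a Latin family with odd sums and an even rest of size $s-2\equiv0\pmod4$, contrary to (P).

So $k\in\{s+1,s+2\}$, and we use the construction of Step 1. Each $q\in Q$ belongs to at least $s$ pairs that are not free. Hence $-q+H$ contains at least $s-2>|P|/2$ elements of $P$. Thus $Q$ lies in one coset of $H$. Likewise so does $P$, and $P+Q\se H$. By (F1), each element of the nonempty set $H\sm S$ arises from at least $2k-s-4>0$ free pairs. Therefore $k$ is even, $k=s+2$ and $2k-s-4=s$. As there are at most $s+1$ free pairs, $|H\sm S|=1$, and so $S\se H$. In particular $b_1+c_1\in H$. Any pair in $B_1\times C_1$ with sum outside $H$ could have been chosen as $(b_1,c_1)$, so $B_1+C_1\se H$.

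\smallskip
\emph{Step 3.} By Step 2, $A_1=B_1=C_1=u+H$ with $2u\in H$. Since $4u=0$ and $4$ divides $|H|$, the $3n$ elements of $A,B,C$ add up to $0$. In Step 1 we now have $S\se H$, and (F1) provides a free pair. The $s+2$ sums obtained fill $H$, so the elements of the rest add up to $0$. On the other hand, the rest is an exceptional triple of $s$-subsets of $u+H$, so its elements add up to $3su=2u$. Hence $2u=0$, and $H\cup(u+H)$ is an elementary abelian $2$-group of order $n+2$. Thus $(A,B,C)$ is exceptional, a contradiction.
\end{proof}

We are left with the case
\begin{equation}\label{bal}
|A_0|=|A_1|=|B_0|=|B_1|=h=\gamma+k,\quad |C_1|=\gamma,\quad |C_0|=\gamma+2k,
\end{equation}
where $h\ge2$ and $k\ge1$. We call $A_0,A_1,B_0,B_1$ the \emph{halves}. Condition \eqref{bal} is preserved if we interchange $A$ and $B$, or the two halves of $A$, or the two halves of $B$. From now on, ``by symmetry'' refers to these operations.

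Every construction below starts with a Latin family of $\gamma$ cells in $A_1\times B_1\times C_1$. We denote its set of sums by $F$, and the unused $k$-subsets of $A_1$ and $B_1$ by $A'$ and $B'$. By Lemma \ref{insert}, such a family exists with $B'$ prescribed; if $k\ge2$, one element of $A'$ can be prescribed as well.

Let $a\in A'$ and $b\in B'$, and let $P\se A_0$ and $Q\se B_0$ have size $\gamma+1$. Pair $A'\sm\{a\}$ with $B_0\sm Q$, and $B'\sm\{b\}$ with $A_0\sm P$. By Theorem \ref{hall}, place the $2k-2$ resulting sums in $C_0$ avoiding $F$. This leaves an unused set $L\se C_0$ of size $\gamma+2$, and all the cells so far have odd sums. Since $(A,B,C)$ has no transversal,
\begin{equation}\label{glue}
\text{for each $c\in L$, every transversal of $(P,Q,L\sm\{c\})$ has $a+b+c$ as a sum.}
\end{equation}

\begin{lemma}\label{small}
We have $\gamma\ge k$.
\end{lemma}
\begin{proof}
Suppose that $\gamma<k$. Then $k\ge2$.

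Assume first that $K$ is finite of odd order. As $|A_0|\ge\gamma+2$, Lemma \ref{supp}(i) lets us choose $P$ and pair it with $Q$ so that the $\gamma+1$ sums are distinct and different from $a+b$. Together with $a+b$ they form a $(\gamma+2)$-subset $E$ of $K$. By Arsovski's theorem $(E,L)$ has a transversal, contrary to \eqref{glue}.

So $K$ has a subgroup $N$ of index $2$. Since $h\ge2\gamma+1$, there are $(\gamma+1)$-sets $P_i\se A_i$ and $Q_j\se B_j$ $(i,j=0,1)$, each inside a coset of $N$. Suppose that $A_{1-i}+B_{1-j}\se P_i+Q_j+N$ for all $i,j$. Then each half lies in a coset of $N$, and the nonzero elements $u=A_1-A_0$ and $v=B_1-B_0$ of $G/N$ satisfy $u=v=-v$. Thus $A$ and $B$ each lie in a coset of the same subgroup of index $2$, contrary to Lemma \ref{generic} for that subgroup. By symmetry, we may therefore take $P=P_0$, $Q=Q_0$ and $a+b\notin P+Q+N$ in \eqref{glue}.

If $\gamma=0$, write $P=\{p\}$ and $Q=\{q\}$. Then \eqref{glue} says that $L$ is invariant under translation by $a+b-p-q\ne0$. This cannot hold for both of the adjacent choices of $L$ given by Lemma \ref{supp}(ii).

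If $\gamma\ge1$, split $L=M\cup M'$ according to the two cosets of $N$ in $K$, with $|M|\ge2$. Then $P+Q+M$ lies in one of these cosets, while $a+b+M$ and $P+Q+M'$ lie in the other. If $M'=\emptyset$, Lemma \ref{exc}(iii) gives $c\in M$ such that $(P,Q,M\sm\{c\})$ is not exceptional. By minimality it has a transversal, contrary to \eqref{glue}.

If $M'\ne\emptyset$, fix $c\in M$, pair $M'$ with distinct elements of $Q$, and place the sums in $P$ avoiding $\{a+b+c\}$. As $|P|=|M'|+|M|-1$, this is possible by Lemma \ref{supp}. There remains a triple $(P',Q',M\sm\{c\})$. If $|M|=2$, it consists of singletons. If $|M|\ge3$, Lemmas \ref{supp}(ii) and \ref{exc}(iii) let us arrange that it is not exceptional. Either way it has a transversal, which again contradicts \eqref{glue}.
\end{proof}

\begin{lemma}\label{alt}
For every choice of the first $\gamma$ cells and every $\gamma$-subset $Q$ of $B_0$, one of the following holds.

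{\rm (a)} Some Latin family with odd sums has an exceptional rest $(P,Q,R)$, where $P\se A_0$ and $R\se C_0$.

{\rm (b)} $\gamma=k$, and $(A^*,B',R')$ is exceptional for some $A^*\se A_0$ and $R'\se C_0$.

\noindent In particular $\gamma\in\{2,6,14,\ldots\}$.
\end{lemma}
\begin{proof}
Lemma \ref{dyson}(ii), applied to $C_0$ and $F$, gives a $2k$-set $C^*\se C_0$. Pair $A'$ with $B_0\sm Q$ and place the $k$ sums in $C^*$. Let $F'$ be the set of sums of these $k$ cells, and let $R'$ be the unused $k$-subset of $C^*$.

We want to pair $B'$ with $R'$ and place the sums in $A_0$ avoiding $F'$. If $\gamma>k$, Theorem \ref{hall} does this for any pairing. If $\gamma=k$, apply Lemma \ref{dyson}(ii) to $A_0$ and $F'$, obtaining a $k$-set $A^*$. Unless (b) holds, $(A^*,B',R')$ has a transversal, and this supplies a suitable pairing.

We now have a Latin family of $2k$ cells with third entries in $C^*$. By the defining property of $C^*$, we can keep their first two entries and choose new third entries in $C_0$ so that the family is Latin and its sums avoid $F$. Adding the first $\gamma$ cells and applying (P), we get (a).
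\end{proof}

\begin{lemma}\label{struct}
There is an elementary abelian $2$-subgroup $H$ of $K$, of order $\gamma+2$, such that each half lies in a coset of $H$. Moreover $k=1$.
\end{lemma}
\begin{proof}
\emph{Case 1: $\gamma\ge6$.} If $\gamma=k$, then $|B_1|>\gamma+2$, so by (F2) we can prescribe $B'$ to lie in no coset of a subgroup of order $\gamma+2$. Thus we may assume that Lemma \ref{alt}(a) holds for every $Q$. By (F2) and Lemma \ref{exc}(ii), the group $\langle B_0-B_0\rangle=\langle Q-Q\rangle=\langle P-P\rangle$ is elementary abelian of order $\gamma+2$. By symmetry $\langle A_0-A_0\rangle$ has the same order, and it contains $P-P$, so the two groups coincide. By symmetry again, all four halves give the same group $H$. Since $h\le|H|$, we have $k\le2$.

Suppose that $k=2$, and translate so that $A_0=B_0=H$. Write $A'=\{a_1,a_2\}$, $B'=\{b_1,b_2\}$ and $C^*=\{c_1,c_2,c_3,c_4\}$, with $C^*$ as in the preceding proof. For $x,w\in H$ with $w\ne0$, consider the cells
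$$(a_1,0,c_1),\quad(a_2,w,c_2),\quad(x,b_1,c_3),\quad(x+w,b_2,c_4).$$
As $|H|\ge8$, we can make their sums distinct by excluding at most two values of $w$ and then at most four values of $x$. Choose new third entries in $C_0$ so that the sums stay distinct and avoid $F$. The rest $(P,Q,R)$ then has $\delta(P)=\delta(Q)=w$, so it is not exceptional, contrary to (P).

\smallskip
\emph{Case 2: $\gamma=2$.} Here $h\in\{3,4\}$. We claim that there are $2$-sets in $A_0$ and in $B_0$ whose two differences are not distinct involutions. Otherwise, take any $3$-sets $P\se A_0$ and $Q\se B_0$ in \eqref{glue}, and fix $c\in L$. Then $P-P$ and $Q-Q$ are Klein four-groups meeting only in $0$. There are $36$ ways to match $P$ and $Q$ with $L\sm\{c\}$. The nine sums $p+q$ are distinct, so a given element of $L\sm\{c\}$ receives the sum $a+b+c$ in at most $4$ ways. Also $(p-p')+(q-q')$ determines the $2$-sets $\{p,p'\}$ and $\{q,q'\}$, so two given elements receive equal sums in at most $4$ ways. As $3\cdot4+3\cdot4<36$, this contradicts \eqref{glue}.

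Now let $P\se A_0$ and $Q\se B_0$ be $2$-sets as in the claim, so that no triple $(P,Q,R)$ is exceptional. Put $H=\{g\in G:\ C_0+g=C_0\}$. Let $f,f'$ be the sums of two cells in $A_1\times B_1\times C_1$ which differ in every coordinate. If $f-f'\notin H$, start with these two cells, and pair $A'$ with $B_0\sm Q$ and $B'$ with $A_0\sm P$. Lemma \ref{supp}(i) places the $2k$ sums in $C_0$ avoiding $\{f,f'\}$, contrary to (P). So $f-f'\in H$ for all such cells.

As $h\ge3$, varying one entry shows that $A_1$ and $B_1$ each lie in a coset of $H$. By symmetry so do $A_0$ and $B_0$. Thus $|H|\ge h$, and $|H|$ divides $|C_0|=2h-2$. Hence $C_0$ is a coset of $H$, and $|H|\in\{4,6\}$. The exceptional triple in Lemma \ref{alt} gives three distinct involutions in $H$. So $H$ is a Klein four-group, $h=3$ and $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Lemma \ref{struct}, we may translate so that $A_0=B_0=H\sm\{0\}$. Note that $|C_0|=|H|$. Write $A'=\{a\}$ and $B'=\{b\}$, and let $w\in H\sm\{0\}$. A triple whose first two sets both equal $H\sm\{0,w\}$ is not exceptional. Hence, by (P), the sequence $(a+w,b+w)$ has no placement in $C_0$ avoiding $F$.

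The sets $L_1=C_0\sm(F-a-w)$ and $L_2=C_0\sm(F-b-w)$ each have at least two elements. For every $x\in L_1$ we must have $L_2\se\{x,x+a-b\}$. So $L_1=L_2$ has exactly two elements, which means that
$$F-a-w=F-b-w\se C_0\qquad\text{for all }w\in H\sm\{0\}.$$
Each $f\in F$ therefore gives $|H|-1$ elements of $C_0$ in the coset $f-a+H$. It follows that $F$ lies in one coset of $H$ and, as $|F|\ge2$, that $C_0=F-a+H=F-b+H$. In particular $a-b\in H$, so $A_1-A_0$ and $B_1-B_0$ lie in the same coset $u+H$. Interchanging the halves of $A$ shows that $A_0-A_1$ lies in this coset too, whence $2u\in H$.

Translate $C$ so that $C_0=H$. Then $F\se u+H$ and $C_1\se F-A_1-B_1\se u+H$. Hence $G=H\cup(u+H)$, $K=H$ and $n=|G|-2$.

Since $\gamma>k$, Lemma \ref{alt}(a) holds. The $n-\gamma=|H|$ sums of that family fill $u+H$, so they add up to $0$. The elements of the exceptional rest lie in $H$ and also add up to $0$. Thus the $3n$ elements of $A,B,C$ add up to $0$. The same reasoning applies to $(A+u,B,C)$, and so $nu=0$. As $4u=0$ and $n\equiv2\pmod4$, we get $2u=0$. Therefore $G$ is an elementary abelian $2$-group and $(A,B,C)$ is exceptional. This contradiction proves the theorem.
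\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Example \ref{ex}, it remains to show that a tuple $(A_1,\ldots,A_m)$ without a transversal is exceptional. We use induction on $m$. By Theorem \ref{three} and Lemma \ref{exc}(i), we may assume that $m\ge5$ and $n\ge3$.

Among any four $n$-sets, some three have a transversal. For if $(A,B,C)$ and $(A,B,D)$ are exceptional, then $\delta(C)=\delta(D)$, so $(A,C,D)$ is not exceptional.

Put $H_i=\langle A_i-A_i\rangle$. Whenever three of the $A_i$ have a transversal, we may replace them by its set of sums $E$. The new $(m-2)$-tuple has no transversal, so it is exceptional. Hence $n\ge6$, and the $m-3\ge2$ untouched sets have the same group $H_i$, which is an elementary abelian $2$-group of order $n+2$. Fix one such replacement and call this group $H$.

Suppose that $H_1\ne H$, say. For every $j$ with $H_j=H$, no three of the sets other than $A_1,A_j$ can have a transversal. So $m=5$, and these three sets form an exceptional triple. One of them has the group $H$, hence all do. Thus every $j\in\{2,3,4,5\}$ may be used, and no three of $A_2,\ldots,A_5$ have a transversal, which is impossible.

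So $H_i=H$ for all $i$, and we may translate all the $A_i$ into $H$. The elements of $E$ have the same total as those of the three sets it replaces. Therefore all $mn$ elements add up to $0$, and $(A_1,\ldots,A_m)$ is exceptional.
\end{proof}

\section{Proofs of Theorems \ref{even} and \ref{two}}

Following \cite{DKSS} and \cite{Su}, we work in a multiplicative group with Vandermonde matrices. For complex $x_1,\ldots,x_r$, let $V(x_1,\ldots,x_r)$ be the determinant and $W(x_1,\ldots,x_r)$ the permanent of $(x_j^{i-1})_{1\le i,j\le r}$. The first is nonzero exactly when the $x_j$ are distinct. Expanding the permanent gives
\begin{equation}\label{per}
\sum_{\sigma\in S_r}\ve(\sigma)W(x_{\sigma(1)}y_1,\ldots,x_{\sigma(r)}y_r)=V(x_1,\ldots,x_r)V(y_1,\ldots,y_r).
\end{equation}
So two $r$-subsets of $\CC$ can always be numbered with $W(x_1y_1,\ldots,x_ry_r)\ne0$, a fact contained in \cite[Corollary 5.1]{Su}. The next identity involves two smaller permanents in place of a single one of order $n$.

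\begin{lemma}\label{split}
Let $n=u+v$ with $u,v\ge1$. For $A=\{a_1,\ldots,a_n\}\se\CC$ and $d_1,\ldots,d_n\in\CC$, we have
\begin{multline*}
\sum_{\sigma\in S_n}\ve(\sigma)\,a_{\sigma(v+1)}\cdots a_{\sigma(n)}\,V(a_{\sigma(1)}d_1,\ldots,a_{\sigma(n)}d_n)\\
=e_u(A)\,V(a_1,\ldots,a_n)\,(d_{v+1}\cdots d_n)^v\,W(d_1,\ldots,d_v)\,W(d_{v+1},\ldots,d_n).
\end{multline*}
In particular, if the right-hand side is nonzero, then the products $a_{\sigma(j)}d_j$ are distinct for some $\sigma$.
\end{lemma}
\begin{proof}
Expanding $V$ and summing over $\sigma$ first, we find that the left-hand side equals
$$\sum_{\tau\in S_n}\ve(\tau)\det\bigl(a_i^{k_j}\bigr)_{1\le i,j\le n}\prod_{j=1}^nd_j^{\tau(j)-1},\qquad
k_j=\begin{cases}\tau(j)-1&\text{if }j\le v,\\ \tau(j)&\text{if }j>v.\end{cases}$$
Put $T=\{\tau(v+1),\ldots,\tau(n)\}$. If some $t<n$ has $t\in T$ and $t+1\notin T$, then two of the $k_j$ equal $t$ and the determinant vanishes. Otherwise $T=\{v+1,\ldots,n\}$, and the $k_j$ run through $\{0,\ldots,n\}\sm\{v\}$ in the same relative order as the $\tau(j)$. The determinant is then $\ve(\tau)e_u(A)V(a_1,\ldots,a_n)$, as one sees from the coefficient of $z^v$ in $V(a_1,\ldots,a_n,z)$. Summing over these $\tau$ gives the result.
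\end{proof}

We deduce a result stronger than Theorem \ref{even} requires.

\begin{theorem}\label{shift}
Let $A,B,C$ be $n$-subsets of an abelian group $G$ with cyclic torsion subgroup, and suppose that $A$ is not a coset of a subgroup. Then for any $g_1,\ldots,g_n\in G$ the three sets can be numbered so that the sums $a_j+b_j+c_j+g_j$ are distinct.
\end{theorem}
\begin{proof}
We may assume that $G$ is finitely generated, and hence view it as a subgroup of $\CC^*$, written multiplicatively. Since $A$ is not a coset, $\prod_{a\in A}(z-a)$ is not of the form $z^n-\lambda$. So $e_u(A)\ne0$ for some $u$ with $0<u<n$. Put $v=n-u$.

By Lemma \ref{insert}, we can number $C$ so that $n-1$ of the elements $y_j=c_jg_j$ are distinct. Then at most one pair of indices has equal $y_j$. After permuting the indices, we may assume that $y_1,\ldots,y_v$ are distinct and that $y_{v+1},\ldots,y_n$ are distinct. Split $B$ into parts of sizes $v$ and $u$. By \eqref{per}, the parts can be numbered so that
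$$W(b_1y_1,\ldots,b_vy_v)\,W(b_{v+1}y_{v+1},\ldots,b_ny_n)\ne0.$$
Now apply Lemma \ref{split} with $d_j=b_jy_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
If some $A_i$ is not a coset, apply Theorem \ref{shift} to it and two other sets, taking for $g_j$ the sums from arbitrary numberings of the remaining sets. Otherwise we may translate so that every $A_i$ is the unique subgroup $H=\{h_1,\ldots,h_n\}$ of order $n$.

If $n$ is odd, take $a_{1j}=a_{2j}=h_j$ and $a_{ij}=(-1)^ih_j$ for $i\ge3$. The sums $2h_j$ are distinct. If $n$ is even, the elements of $H$ add up to its involution $g$. As in \cite[Example 1.1]{Su}, a transversal would give $g=mg=0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We may assume that $n\ge2$. Put $u=\lfloor n/2\rfloor$, $v=n-u$ and $B=\{b_1,\ldots,b_n\}$. By Lemma \ref{split}, it suffices to show that
$$f(y_1,\ldots,y_n)=W(y_1,\ldots,y_v)\,W(y_{v+1},\ldots,y_n)\prod_{j=1}^vy_j^{j-1}\prod_{j=1}^uy_{v+j}^{j}$$
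is nonzero at some ordering of $B$. The polynomial $f$ is a sum of monomials indexed by $(\pi,\rho)\in S_v\times S_u$, with exponents
$$\pi(j)+j-2\quad(1\le j\le v)\qquad\text{and}\qquad\rho(j)+j-1\quad(1\le j\le u).$$
All these exponents lie in $\{0,\ldots,n-1\}$. When $\pi$ and $\rho$ are the identity permutations, each of these $n$ values occurs once. For any other $(\pi,\rho)$, the rearrangement inequality shows that the sum of the squares of the exponents is strictly smaller, so two exponents coincide. Such a monomial vanishes on antisymmetrization, and therefore
$$\sum_{\sigma\in S_n}\ve(\sigma)f(b_{\sigma(1)},\ldots,b_{\sigma(n)})=\pm V(b_1,\ldots,b_n)\ne0.$$
Hence some term on the left is nonzero.
\end{proof}

\end{document}
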